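\documentclass[11pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{se}[theorem]{}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cP}{\mathcal{P}}

\title[A short solution of the perfect power problem]{A short solution of the perfect power problem for\\[1mm] elliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Cornelissen--Reynolds theorem on perfect powers in denominators of points on elliptic curves. Let $E$ be an elliptic curve over a global function field $K$ of odd characteristic $p$, whose $j$-invariant is non-constant of inseparable degree $p^s$, and let $f\in K(E)$ have a pole of order $N>0$ at the origin. For any finite set $S$ of places and all but finitely many $P\in E(K)$, we show that $f(P)$ has a pole outside $S$ whose order divides $Np^s$. The proof halves $P$ on a Legendre model and applies Mason's inequality once, treating all exponents and all $s$ together. It also gives an explicit height bound.
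\end{abstract}

\maketitle

\section{Introduction}
We begin with some earlier results on denominators of points on elliptic curves.
\begin{itemize}
\item Siegel \cite{Siegel} reduced the study of integral points to unit equations. Over function fields, this method and Mason's inequality \cite{Mason} give height bounds; see Hindry and Silverman \cite{HS} and, for a version allowing inseparability, Gillibert, Hallouin and Levin (\cite{GHL}, Theorem 3.1). Siegel's theorem for non-isotrivial curves in characteristic $p$ is due to Voloch \cite{Voloch}.
\item Everest, Reynolds and Stevens \cite{ERS} showed that over $\Q$, only finitely many denominators are perfect powers with a \emph{given} exponent.
\item Cornelissen and Reynolds (\cite{CR}, \cite{CRj}) obtained finiteness for \emph{varying} exponent over global function fields of characteristic $p\geq5$.
\item Kebekus, Pereira and Smeets (\cite{KPS}, Theorem 3.12) used foliations on covers of surfaces to prove a Mordell theorem for orbifold curves with non-zero Kodaira--Spencer class. For the pair $(E,\frac12O)$, it concerns denominators without simple factors when $j_E$ is not a $p$-th power. Under the same condition on $j_E$, Ulmer and Voloch \cite{UV} bound tangencies with the zero section by $p$-descent.
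\end{itemize}

The purpose of this note is to give a short proof of the main theorem of \cite{CR}. That theorem is the last assertion below, for $p\geq5$. The finitely many poles of $f$ on $E$ are left out of all sets of points.

\begin{theorem}\label{main}
Let $K$ be a global function field of odd characteristic $p$, let $S$ be a finite set of its places, and let $E/K$ be an elliptic curve with $j_E\in K^{p^s}-K^{p^{s+1}}$ for some $s\geq0$. If $f\in K(E)$ has a pole of order $N>0$ at the origin $O$, then
\[
\cP^*(E,K,S,f):=\{P\in E(K): \nu(f(P))\nmid Np^s \text{ whenever }\nu\notin S\text{ and }\nu(f(P))<0\}
\]
is finite. In particular, so is its subset
\[
\cP(E,K,S,f):=\bigcup_{n\nmid Np^s}\{P\in E(K): n\mid \nu(f(P))\text{ whenever }\nu\notin S\text{ and }\nu(f(P))<0\}.
\]
\end{theorem}

\begin{remark}
An integer $s$ as in the theorem exists exactly when $j_E$ is non-constant. Both sets contain every point at which $f$ is $S$-integral, so \emph{the Siegel--Voloch theorem} in odd characteristic is a special case. It is not used in the proof.
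\end{remark}

\begin{remark}
\emph{The case $s>0$} needs some care. Its reduction to $s=0$ in \cite{CR}, Proposition 2.5, uses that a translate $f(\,\cdot+R)$ has the same order at $O$ as $f$, which fails for $f=x$ and $R\neq O$. The main theorem of the journal version \cite{CRj} assumes $s=0$. The proof below needs no such reduction.
\end{remark}

The argument runs as follows. After one field extension, $E$ has the form $y^2=x(x-1)(x-\lambda)$ and $P=2Q$. Put $\xi=x(Q)$, and suppose first that $s=0$. By the duplication formula, the condition on $P$ forces $\xi$ to take the values $0,1,\lambda,\infty$ only with multiplicity at least $4$, away from a fixed set of places. As $\lambda$ is not a $p$-th power, one of $\xi$ and $\xi/\lambda$ is not a $p$-th power. Mason's inequality bounds its height, because $\frac14+\frac14+\frac14<1$. For general $s$, we first extract at most $s$ successive $p$-th roots.

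\begin{remark}
The \emph{closest earlier argument} is that of \cite{CR}, Proposition 4.1, which follows Siegel's method and treats one exponent at a time, for $s=0$. The quotients in the Siegel identities used there are fractional linear functions of $x(Q)$ for suitable halves $Q$ of $P$. Halving, Mason's inequality and the use of $\lambda$ to rule out $p$-th powers thus all come from \cite{CR}. The count of multiplicities is the familiar one for generalised Fermat equations (cf.\ \cite{DG}).

The simplification is to apply this count directly to $\xi$ or $\xi/\lambda$, without factoring anything as a unit times a power. The exponent then never enters, so the separate bound for it by Klein forms (\cite{CR}, Section 3) is not needed. Nor are class groups, the unit theorem, the case analysis of Siegel's identities, or the Selmer group of Frobenius. Beyond basic facts on curves, we use only the Mordell--Weil theorem, as \cite{CR} also does, to halve all points in one field.
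\end{remark}

The proof of Theorem \ref{main} occupies Sections \ref{red} and \ref{bound}. As a by-product, Section \ref{expl} gives the following bound for the canonical height $\hat h(P)=\frac12\lim_n 4^{-n}h(x(2^nP))$ relative to $K$, in the notation of \ref{notation}. Unlike \cite{CR}, Proposition 1.9, it allows any $K$ and $s$, and does not require rational $2$-torsion or $P\in2E(K)$.

\begin{proposition}\label{introprop}
In Theorem \ref{main}, suppose that $p\geq5$ and that $E$ is given by an equation $y^2=x^3+a_2x^2+a_4x+a_6$ with $S$-integral coefficients whose discriminant is an $S$-unit. Then every $P\in\cP^*(E,K,S,x)$ satisfies
\[
\hat h(P)\leq \tfrac{28}{3}\,p^s\,(2g_K-2+\deg S).
\]
\end{proposition}

\section{First reductions}\label{red}

\begin{se}\label{notation}
For a global function field $L$, we write $g_L$ for the genus and normalise valuations to have value group $\Z$. Degrees are taken over the full constant field, and $\deg T=\sum_{w\in T}\deg w$ for a finite set $T$ of places. The height $h(u)$ of $u\in L^*$ is the degree of its divisor of poles, or equally of its divisor of zeros. Only finitely many elements of $L$ have height below a given bound. From now on, $K,S,E,f,N$ and $s$ are as in Theorem \ref{main}.
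\end{se}

\begin{lemma}\label{field}
There is a finite separable extension $L/K$ with $E(K)\subseteq 2E(L)$, over which $E$ has an equation
\begin{equation}\label{leg}
y^2=x(x-1)(x-\lambda),\qquad \lambda\in L-L^{p^{s+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $p$ is odd, $E/K$ has an equation $Y^2=(X-e_1)(X-e_2)(X-e_3)$, where the $e_i$ are distinct, hence separable over $K$. Adjoin them and $\sqrt{e_2-e_1}$. Then $x=(X-e_1)/(e_2-e_1)$ and $y=Y/(e_2-e_1)^{3/2}$ satisfy the equation in (\ref{leg}), with $\lambda=(e_3-e_1)/(e_2-e_1)$. The group $E(K)$ is finitely generated (Mordell--Weil, see \cite{LN}), and we obtain $L$ by also adjoining one half of each generator. This is a separable extension, since $[2]$ is \'etale.

Finally, $j_E=256(\lambda^2-\lambda+1)^3/(\lambda^2-\lambda)^2$. If $\lambda$ had a $p^{s+1}$-th root in $L$, so would $j_E$. The latter root would be both separable and purely inseparable over $K$, and so lie in $K$, contrary to hypothesis.
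\end{proof}

We now use the coordinates (\ref{leg}). The passage from $f$ to $x$ is standard (cf.\ \cite{AEC}, IX.3.2.2).

\begin{lemma}\label{places}
There is a finite set $T$ of places of $L$, containing those above $S$ and all zeros and poles of $\lambda$ and $\lambda-1$, with the following property. If $P\in E(L)-\{O\}$ and $w\notin T$ satisfy $w(x(P))<0$, then
\[
w(x(P))=-2m\quad\text{and}\quad w(f(P))=-Nm\quad\text{for some integer }m\geq1.
\]
\end{lemma}

\begin{proof}
The functions $z=x/y$ and $t=1/y$ are affine coordinates centred at $O$, and $z$ has a simple zero there. So $z^Nf=A(z,t)/B(z,t)$ for polynomials $A,B$ over $L$ with non-zero constant terms. Choose $T$ to contain the required places, and so large that all non-zero coefficients of $A$ and $B$ are units outside $T$.

If $w\notin T$ and $w(x(P))<0$, then (\ref{leg}) gives $2w(y(P))=3w(x(P))$. Hence $x,y,z,t$ have valuations $-2m,-3m,m,3m$ at $P$, for some integer $m\geq1$. The values of $A$ and $B$ at $P$ are therefore $w$-units, and $w(f(P))=-Nm$.
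\end{proof}

\section{Bounding the solutions}\label{bound}

We recall Mason's inequality together with its usual proof.

\begin{theorem}[Mason \cite{Mason}]\label{mason}
Let $\eta\in L-L^p$, and let $Z$ be the set of places where $\eta$ takes one of the values $0,1,\infty$. Then $h(\eta)\leq 2g_L-2+\deg Z$.
\end{theorem}

\begin{proof}
The differential $d\eta$ is non-zero, so its divisor has degree $2g_L-2$. Its order is at least $k-1$ at a $k$-fold zero of $\eta$ or $\eta-1$, at least $-k-1$ at a $k$-fold pole of $\eta$, and at least $0$ elsewhere. Summing gives $2g_L-2\geq h(\eta)+h(\eta)-h(\eta)-\deg Z$.
\end{proof}

\begin{proposition}\label{key}
Let $P\in\cP^*(E,K,S,f)$, write $P=2Q$ with $Q\in E(L)$, and put $\xi=x(Q)$. Then for some $u\in\{\xi,\xi/\lambda\}$,
\[
h(u)\leq 4p^s(2g_L-2+\deg T).
\]
\end{proposition}

\begin{proof}
Since $P\neq O$, we have $\xi\neq0,1,\lambda,\infty$. The duplication formula (\cite{AEC}, III.2.3) reads
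\begin{equation}\label{dup}
x(P)=\frac{(\xi^2-\lambda)^2}{4\,\xi(\xi-1)(\xi-\lambda)}.
\end{equation}

\emph{Step 1. If $e\in\{0,1,\lambda\}$ and $\xi-e$ has a zero or pole of order $k>0$ at $w\notin T$, then $k=2m$ with $m\nmid p^s$.}

At a pole, the numerator and denominator in (\ref{dup}) have valuations $-4k$ and $-3k$. At a zero, the denominator has valuation $k$, because $0,1,\lambda$ are distinct modulo $w$, and the numerator is a unit, because $e^2-\lambda\in\{-\lambda,\,1-\lambda,\,\lambda(\lambda-1)\}$ is a unit. In both cases $w(x(P))=-k$. By Lemma \ref{places}, $k=2m$ and $w(f(P))=-Nm$. So for the place $\nu\notin S$ below $w$, the integer $\nu(f(P))$ is negative and divides $Nm$. It does not divide $Np^s$, by the assumption on $P$. Hence $m\nmid p^s$.

\smallskip
\emph{Step 2. Removing $p$-th powers.}

The quotient of $\xi$ and $\xi/\lambda$ is $\lambda\notin L^{p^{s+1}}$, so one of the two, say $u$, is not in $L^{p^{s+1}}$. Write
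\[
u=\eta^{p^r},\qquad u-1=(\eta-1)^{p^r},\qquad\text{with }0\leq r\leq s\text{ and }\eta\in L-L^p.
\]
The pair $(u,u-1)$ is either $(\xi,\xi-1)$ or $\lambda^{-1}(\xi,\xi-\lambda)$, and $\lambda$ is a unit outside $T$. So if $\eta$ or $\eta-1$ has a zero or pole of order $\ell>0$ outside $T$, Step 1 gives $p^r\ell=2m$ with $m\nmid p^s$. As $p$ is odd, $\ell$ is even. Also $\ell\neq2$, since $m\neq p^r$. Thus $\ell\geq4$.

\smallskip
\emph{Step 3. Counting.}

By Step 2, for each of the values $0,1,\infty$, the places outside $T$ where $\eta$ takes that value have total degree at most $h(\eta)/4$. Theorem \ref{mason} gives
\[
h(\eta)\leq 2g_L-2+\deg T+\tfrac34h(\eta).
\]
Therefore $h(u)\leq p^sh(\eta)\leq4p^s(2g_L-2+\deg T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $L$, $\lambda$ and $T$ do not depend on $P$, Proposition \ref{key} leaves finitely many possibilities for $u$, hence for $\xi=x(Q)$, and hence for $P=2Q$. So $\cP^*(E,K,S,f)$ is finite. It contains $\cP(E,K,S,f)$, because if $n\nmid Np^s$, then no multiple of $n$ divides $Np^s$.
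\end{proof}

\section{Explicit bounds}\label{expl}

To obtain a bound in terms of $K$ and $S$, we halve one point at a time.

\begin{proof}[Proof of Proposition \ref{introprop}]
Rename the given coordinates $X,Y$, so that $f=X$, and define $e_i$, $x$ and $\lambda$ as in the proof of Lemma \ref{field}. Choose $Q$ with $2Q=P$. Let $L=K(e_1,e_2,e_3,\sqrt{e_2-e_1},Q)$, and let $T$ be the set of places above $S$. As before, $\lambda\notin L^{p^{s+1}}$. The $e_i$ are $T$-integers, their differences are $T$-units, and $f=e_1+(e_2-e_1)x$. So $T$ has the properties in Lemma \ref{places}, and the proof of Proposition \ref{key} applies to this $P$. With heights taken in $L$ and $\chi=2g_L-2+\deg T$, we get
\[
h(u)\leq4p^s\chi\qquad\text{and}\qquad h(\lambda)\leq p^s\chi.
\]
For the second inequality, write $\lambda=\eta^{p^r}$ with $r\leq s$ and $\eta\notin L^p$, and apply Theorem \ref{mason}, in which now $Z\subseteq T$.

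The extension $L/K$ is unramified outside $S$, where the $e_i-e_j$ ($i\neq j$) are units, $E$ has good reduction and $[2]$ is finite \'etale. It is tame, being a tower of Galois extensions of degrees dividing $6$, $2$ and $4$. Let $d$ be $[L:K]$ divided by the degree of the extension of constant fields. Passing from $K$ to $L$ multiplies heights by $d$, and the Hurwitz formula gives $\chi=d\,(2g_K-2+\deg S)$.

Write $u=U(Q)$ with $U\in\{x,x/\lambda\}$. The function $U$ obeys the duplication formula (\ref{dup}), with $\lambda$ replaced by $1/\lambda$ in the second case. The numerator and denominator in (\ref{dup}) have degree at most $4$ in $\xi$ and at most $2$ in $\lambda$. With $h(0)=h(\infty)=0$, it follows that $h(U(2R))\leq4h(U(R))+2h(\lambda)$ for all $R\in E(L)$. By induction,
\[
h(U(2^nP))\leq4^{n+1}\bigl(h(u)+\tfrac23h(\lambda)\bigr).
\]
Since $U$ is an affine function of $X$, the difference $h\circ U-h\circ X$ is bounded. Dividing by $2\cdot4^n$ and letting $n\to\infty$, we find
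\[
d\,\hat h(P)\leq2h(u)+\tfrac43h(\lambda)\leq\tfrac{28}{3}\,p^s\,d\,(2g_K-2+\deg S).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CR} G.~Cornelissen and J.~Reynolds, \emph{The perfect power problem for elliptic curves over function fields}, arXiv:1411.7787, version of November 2014.

\bibitem{CRj} G.~Cornelissen and J.~Reynolds, \emph{The perfect power problem for elliptic curves over function fields}, New York J. Math. \textbf{22} (2016), 95--114.

\bibitem{DG} H.~Darmon and A.~Granville, \emph{On the equations $z^m=F(x,y)$ and $Ax^p+By^q=Cz^r$}, Bull. London Math. Soc. \textbf{27} (1995), 513--543.

\bibitem{ERS} G.~Everest, J.~Reynolds and S.~Stevens, \emph{On the denominators of rational points on elliptic curves}, Bull. London Math. Soc. \textbf{39} (2007), 762--770.

\bibitem{GHL} J.~Gillibert, E.~Hallouin and A.~Levin, \emph{Counting rational points on elliptic and hyperelliptic curves over function fields}, arXiv:2510.13292.

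\bibitem{HS} M.~Hindry and J.~H.~Silverman, \emph{The canonical height and integral points on elliptic curves}, Invent. Math. \textbf{93} (1988), 419--450.

\bibitem{KPS} S.~Kebekus, J.~V.~Pereira and A.~Smeets, \emph{Failure of the Brauer--Manin principle for a simply connected fourfold over a global function field, via orbifold Mordell}, arXiv:1905.02795.

\bibitem{LN} S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem{Mason} R.~C.~Mason, \emph{Diophantine equations over function fields}, London Math. Soc. Lecture Note Ser., vol.~96, Cambridge University Press, 1984.

\bibitem{Siegel} C.~L.~Siegel (under the name X), \emph{The integer solutions of the equation $y^2=ax^n+bx^{n-1}+\dots+k$}, J. London Math. Soc. \textbf{1} (1926), 66--68.

\bibitem{AEC} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

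\bibitem{UV} D.~Ulmer and J.~F.~Voloch, \emph{New unlikely intersections on elliptic surfaces}, arXiv:2508.06680.

\bibitem{Voloch} J.~F.~Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.

\end{thebibliography}

\end{document}
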